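\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape\ }{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textsf{The scaling limit of a random graphic sequence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphic sequence lists the vertex degrees of a simple graph in weakly decreasing order. We prove the conjecture of Balister, Donderwinkel, Groenland, Johnston, and Scott that a uniformly random graphic sequence of length $n$ has a scaling limit, and we construct that limit explicitly. We then show that a typical graphic sequence is realized by $\exp(\Theta(n^{7/4}))$ graphs, and we find the limit law of the exponent.
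\end{abstract}

\section{Introduction}

A sequence of integers $d_1\ge\cdots\ge d_n\ge0$ is \emph{graphic} if some simple graph on $[n]=\{1,\dots,n\}$ has these vertex degrees. Erd\H{o}s and Gallai \cite{EG} characterized graphic sequences by a parity condition and a system of inequalities. Geometrically, the degree vectors of the graphs on $[n]$ are the lattice points with even coordinate sum in the zonotope $\sum_{i<j}[0,\mathbf e_i+\mathbf e_j]$. Stanley \cite{Stanley} counted these points. Graphic sequences are their orbits under the symmetric group.

The number of orbits took longer to understand. Improving on bounds of Burns \cite{Burns}, Balister, Donderwinkel, Groenland, Johnston, and Scott \cite{BDGJS} proved that there are $(c+o(1))4^n/n^{3/4}$ graphic sequences of length $n$. Bassan, Donderwinkel, and Kolesnik \cite{BDK} later expressed $c$ in terms of plane trees. Both papers encode a graphic sequence by a random walk whose partial sums stay nonnegative, a type of event first studied by Sinai \cite{Sinai}. In their concluding section, the authors of \cite{BDGJS} ask what a typical graphic sequence looks like. They conjecture that its fluctuations around a straight line converge to a random continuous function.

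The closest results concern integrated random walks. Groeneboom, Jongbloed, and Wellner \cite{GJW} constructed integrated Brownian motion conditioned to stay positive, and Denisov and Wachtel \cite{DW} found the asymptotic probability that an integrated walk stays positive. B\"ar, Duraj, and Wachtel \cite{BDW} proved invariance principles for the corresponding meanders and bridges.

In this paper we prove the conjecture and describe the limit in two ways. We then use it to determine how many graphs realize a typical graphic sequence.

Only a fraction of order $n^{-1/4}$ of the sequences $n-1\ge d_1\ge\cdots\ge d_n\ge 0$ are graphic. Thus the Erd\H{o}s--Gallai inequalities become an event of probability zero in the limit, and we cannot simply condition on them. Instead, we locate the conditioned process inside an unconditioned one.

\subsection{The scaling limit}

Given a graphic sequence $d$ of length $n$, let $D_n\in C[0,1]$ be the linear interpolation of the values
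\begin{equation}\label{eq:Dn}
D_n(0)=0,\qquad D_n(i/n)=\frac{d_i-(n-i)}{\sqrt n}\quad(1\le i\le n).
\end{equation}
Throughout, $C[0,1]$ carries the uniform topology.

\begin{conjecture}[\cite{BDGJS}]\label{conj}
If $d$ is chosen uniformly among the graphic sequences of length $n$, then $D_n$ converges in distribution to a random continuous function.
\end{conjecture}

Write $I_f(t)=\int_0^tf(s)\,ds$, and let $b$ be a standard Brownian bridge on $[0,1]$. By Lemma \ref{lem:gauss}, the function $I_b$ almost surely attains its minimum at a unique time $\theta$, and $0<\theta<1$. We keep the part of $b$ after $\theta$ and rescale it:
\begin{equation}\label{eq:V}
V(t)=\frac{b\big(\theta+(1-\theta)t\big)}{\sqrt{1-\theta}},\qquad 0\le t\le1.
\end{equation}
Then $V(0)=V(1)=0$ and $I_V>0$ on $(0,1]$. Let $U$ be a standard Brownian motion independent of $V$, and define $D\in C[0,1]$ by
\begin{equation}\label{eq:D}
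D(t)=\frac{U(2t)-V(2t)}{\sqrt2},\qquad D(1-t)=\frac{U(2t)+V(2t)}{\sqrt2},\qquad 0\le t\le\tfrac12 .
\end{equation}

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds: for a uniformly random graphic sequence of length $n$, the function $D_n$ converges in distribution to $D$.
\end{theorem}

For $f\in C[0,1]$ set
\[
\Lambda_f(t)=\int_0^t\big(f(1-s)-f(s)\big)\,ds .
\]
The continuous form of the Erd\H{o}s--Gallai inequalities is $\Lambda_f\ge0$. As one would expect, $D$ is a Brownian bridge conditioned on these inequalities, in the following sense.

\begin{theorem}\label{thm:cond}
Let $\beta$ be a standard Brownian bridge. As $\varepsilon\downarrow0$, the law of $\sqrt2\,\beta$ conditioned on $\min_{[0,1/2]}\Lambda_\beta\ge-\varepsilon$ converges weakly to the law of $D$.
\end{theorem}

\subsection{The number of realizations}

Let $N(d)$ be the number of simple graphs on $[n]$ in which vertex $i$ has degree $d_i$. Asymptotic formulas for $N(d)$ are known for dense nearly regular sequences \cite{MW}, and more generally for sequences well inside the zonotope \cite{BH}. In those cases $\log N(d)$ has order $n^2$. A typical graphic sequence lies too close to the boundary for these formulas to apply, and it has far fewer realizations.

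\begin{theorem}\label{thm:count}
If $d$ is a uniformly random graphic sequence of length $n$, then
\[
\frac{\log N(d)}{n^{7/4}}\ \longrightarrow\ \pi\sqrt{\frac23}\int_0^{1/2}\sqrt{\Lambda_D(t)}\,dt
\]
in distribution. The limit is almost surely positive and finite.
\end{theorem}

The constant $\pi\sqrt{2/3}$ comes from the Hardy--Ramanujan formula for integer partitions. Since $\log n!=o(n^{7/4})$, the theorem also holds if realizations are counted up to isomorphism.

\subsection{Examples}

\begin{example}
Since $V(1)=0$, we have $D(1/2)=U(1)/\sqrt2$. Hence the median of a random graphic sequence is asymptotically normal with mean $n/2$ and variance $n/2$. More generally, $D(t)+D(1-t)=\sqrt2\,U(2t)$ is Gaussian for $t\le1/2$. The inequalities affect only the independent process $D(1-t)-D(t)$.
\end{example}

\begin{example}
Theorem \ref{thm:count} follows from a deterministic statement, Proposition \ref{prop:count}. Suppose for instance that $d$ is graphic and $d_i=n-i-a\sqrt n\sin(2\pi i/n)+o(\sqrt n)$ uniformly in $i$, where $a>0$. The limit $f$ of $D_n$ has $\Lambda_f(t)=\frac{2a}{\pi}\sin^2\pi t$, so
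\[
\log N(d)\sim2\sqrt{\frac{a}{3\pi}}\;n^{7/4}.
\]
\end{example}

\subsection{Organization}

Section \ref{sec:prelim} recalls the encoding of graphic sequences by walks and collects some facts on Brownian motion. Section \ref{sec:free} treats the conditioned walk with a free endpoint. Section \ref{sec:pinned} pins the endpoint and identifies the limit with $V$. Theorems \ref{thm:main} and \ref{thm:cond} are proved in Section \ref{sec:limit}, and Theorem \ref{thm:count} in Section \ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Graphic sequences and walks}

Let $n-1\ge d_1\ge\cdots\ge d_n\ge0$ be integers. Let $d_i'=\#\{j:d_j\ge i\}$ be the conjugate partition, let $\ell=\#\{i:d_i\ge i\}$ be the side of the Durfee square, and put
\[
L_k=\sum_{i=1}^k(d_i'-d_i-1),\qquad 0\le k\le\ell .
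\]
Summing the lengths of the diagonal hooks gives $\sum_id_i=\sum_{i\le\ell}(d_i+d_i'-2i+1)$, which has the same parity as $L_\ell$. We use the Erd\H{o}s--Gallai theorem in H\"asselbarth's form.

\begin{theorem}[\cite{EG,SH}]\label{thm:EG}
The sequence $d$ is graphic if and only if $L_\ell$ is even and $L_k\ge0$ for all $k\le\ell$.
\end{theorem}

Given bits $\xi_j,\eta_j\in\{0,1\}$ for $j\ge1$, define
\[
Y_k=\sum_{j=1}^k(\eta_j-\xi_j),\qquad Z_k=\sum_{j=1}^k(\xi_j+\eta_j-1),\qquad A_k=\sum_{j=1}^kY_j .
\]
We call $(\xi_j,\eta_j)$ the $j^{\text{th}}$ \emph{step}, and we consider the three conditions
\[
\cP_n=\{A_1,\dots,A_n\ge0\},\qquad \cB_n=\{Y_n=0\},\qquad \cG_n=\{Y_n=0,\ \xi_n=0,\ A_n\text{ is even}\}.
\]
The next lemma is the encoding of \cite{BDGJS}, written in Frobenius coordinates.

\begin{lemma}\label{lem:code}
Graphic sequences of length $n$ are in bijection with sequences of $n$ steps satisfying $\cP_n\cap\cG_n$. Under this bijection $\ell=(n+Z_n)/2$, and
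\begin{align}
d_i&=n-1-i+(Z-Y)_{x_i}, & x_i&:=n-1+i-d_i\in[n], &&\text{for } i\le\ell,\label{eq:top}\\
d_j&=n+1-j+(Z+Y)_{z_j}, & z_j&:=n+1-j+d_j\in[n], &&\text{for } j>\ell.\label{eq:bottom}
\end{align}
\end{lemma}

\begin{proof}
For $i\le\ell$ put $y_i=n+i-d_i'$. A partition is determined by its arm lengths $d_i-i$ and leg lengths $d_i'-i$. Therefore
\[
d\longmapsto\big(\{x_1<\dots<x_\ell\},\{y_1<\dots<y_\ell\}\big)
\]
is a bijection from the sequences $n-1\ge d_1\ge\cdots\ge d_n\ge0$ to the pairs of subsets of $[n-1]$ and $[n]$ of equal size. Let $\xi$ and $\eta$ be the indicator functions of the two subsets. We obtain exactly the step sequences with $\xi_n=0$ and $Y_n=0$. Moreover,
\[
L_k=\sum_{i\le k}(x_i-y_i),\qquad A_{s-1}=\sum_{i}(s-y_i)_+-\sum_{i}(s-x_i)_+\quad(1\le s\le n+1).
\]
In particular $A_n=L_\ell$.

We have $\sum_i(s-x_i)_+=\max_{0\le k\le \ell}\big(ks-\sum_{i\le k}x_i\big)$, and likewise for $y$. So if every $L_k\ge0$, then $\cP_n$ holds. Conversely, if $\cP_n$ holds, then for $s=y_k$ we get
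\[
ks-\sum_{i\le k}y_i=\sum_i(s-y_i)_+\ge\sum_i(s-x_i)_+\ge ks-\sum_{i\le k}x_i,
\]
so $L_k\ge0$. Theorem \ref{thm:EG} now gives the bijection.

Finally, $2(\xi_1+\dots+\xi_k)=k+(Z-Y)_k$. Taking $k=n$ gives the formula for $\ell$, and taking $k=x_i$ gives \eqref{eq:top}. Now let $j>\ell$. The inequality $y_i\le z_j$ reads $(i-d_j)+(j-d_i')\le1$, which holds exactly when $i\le d_j$. Hence $2d_j=2(\eta_1+\dots+\eta_{z_j})=z_j+(Z+Y)_{z_j}$, and this is \eqref{eq:bottom}.
\end{proof}

\begin{example}
For $d=(2,2,2,2)$ we have $\ell=2$, $x=(2,3)$, and $y=(1,2)$. The walk is $Y=(1,1,0,0)$ and its partial sums are $A=(1,2,2,2)$.
\end{example}

\subsection{Invariance principles}

From now on the $\xi_j$ and $\eta_j$ are independent fair bits. Conditioning them on $\cP_n\cap\cG_n$ produces a uniformly random graphic sequence. Interpolate $Y$ and $Z$ linearly and set
\[
Y^{(n)}(t)=\sqrt{2/n}\;Y_{nt},\qquad Z^{(n)}(t)=\sqrt{2/n}\;Z_{nt}.
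\]
The increments of $Y$ and $Z$ are uncorrelated and have variance $1/2$. By Donsker's theorem, $(Y^{(n)},Z^{(n)})$ converges to a pair of independent standard Brownian motions. The partial sums of $Y$ converge along with it, because
\begin{equation}\label{eq:area}
\sqrt2\,n^{-3/2}A_k=I_{Y^{(n)}}(k/n)+\tfrac1{2n}Y^{(n)}(k/n).
\end{equation}

\begin{lemma}\label{lem:pin}
Let $\cE_n$ be $\cB_n$ or $\cG_n$, and let $\kappa$ be $1$ or $1/4$, respectively. Suppose $m/n\to s\in[0,1)$, and for each $n$ fix the first $m$ steps so that $Y^{(n)}(m/n)\to y$. Then
\[
\sqrt n\;\PP(\cE_n)\longrightarrow\frac{\kappa}{\sqrt{\pi(1-s)}}\,e^{-y^2/(2(1-s))}.
\]
The left side is bounded uniformly over all choices of the first $m$ steps. Conditionally on $\cE_n$, the pair $\big(Y^{(n)},Z^{(n)}-Z^{(n)}(m/n)\big)$ after time $m/n$ converges to a Brownian bridge from $y$ to $0$ on $[s,1]$ and an independent Brownian motion.
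\end{lemma}

\begin{proof}
For $\cB_n$ this is classical. The event prescribes the sum of the $2(n-m)$ fair bits $\eta_j$ and $1-\xi_j$ with $m<j\le n$. The claims about $\PP(\cB_n)$ are the de Moivre--Laplace theorem. Given their sum, the partial sums of the bits, listed with the $\eta_j$ first, converge to a Brownian bridge \cite{Liggett}, \cite[\S24]{Billingsley}. Splitting the list into its two halves gives the last claim.

Fixing also $\xi_n=0$ removes one bit. This multiplies the probability by $1/2+o(1)$ and does not change the limit process.

To handle the parity of $A_n$, consider the disjoint pairs $(\eta_j,\eta_{j+1})$ for $j=m+1,m+3,\dots$, and swap the entries of the first unequal pair. This is an involution, defined outside an event of exponentially small probability. It preserves $Y_n$ and $\xi_n$, and it changes $Y$ and $Z$ by $\pm1$ at a single index. It therefore changes the parity of $A_n$. So the two parities have asymptotically equal probabilities and the same limit process.
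\end{proof}

\subsection{Minima of integrated Brownian paths}

\begin{lemma}\label{lem:gauss}
Let $X$ be a standard Brownian motion, or a Brownian bridge on $[0,1]$ with arbitrary endpoints.
\begin{enumerate}
\item[(i)] The minima of $I_X$ over two given disjoint compact intervals are almost surely different.
\item[(ii)] If $0<\delta<1$ and $J$ is an interval of length $\varepsilon$, then $\PP(\min_{[\delta,1]}I_X\in J)\le C\varepsilon/\delta^2$. In particular, $\PP(\min_{[0,1]}I_X=-a)=0$ for every $a>0$.
\item[(iii)] If $X(0)=0$, then almost surely $I_X$ takes negative values arbitrarily close to time $0$.
\end{enumerate}
For a standard bridge $b$, the minimizer $\theta$ of $I_b$ is almost surely unique and lies in $(0,1)$.
\end{lemma}

\begin{proof}
Let $\psi\ne0$ be a continuous, piecewise smooth, compactly supported function that vanishes at the endpoints of the time interval. The variable $G=\int\psi'\,dX\big/\int(\psi')^2$ is a nondegenerate Gaussian. A covariance computation shows that it is independent of $X-G\psi$. We condition on $X-G\psi$.

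For (i), take $\psi\ge0$ supported between the two intervals. The difference of the minima is then a nonconstant affine function of $G$.

For (ii), take $\psi(t)=t(1-t)$ on $[0,1]$. Since $I_\psi\ge\delta^2/6$ on $[\delta,1]$, the minimum is an increasing function of $G$ with slope at least $\delta^2/6$, and $G$ has bounded density. The second claim follows because a negative minimum is attained at a positive time.

For (iii), first let $X$ be a Brownian motion. By symmetry, the event that $I_X(1/k)<0$ for infinitely many $k$ has probability at least $1/2$. By Blumenthal's law it has probability $1$. The law of a bridge on $[0,1/2]$ is absolutely continuous with respect to that of Brownian motion, so the claim holds for bridges too.

Applying (i) to intervals with rational endpoints shows that $\theta$ is unique. Applying (iii) to $b(t)$ and to $-b(1-t)$ shows that $\theta\notin\{0,1\}$.
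\end{proof}

\section{The conditioned walk: the free case}\label{sec:free}

We first condition on $\cP_m$ alone. Convergence of the first coordinate below is a meander invariance principle of the kind proved in \cite{BDW}. For our walk there is a direct proof, which also handles the second coordinate. It adapts Bolthausen's argument \cite{Bolthausen} for the ordinary Brownian meander: we wait until the walk satisfies the condition by chance.

Let $B$ be a standard Brownian motion and write $I=I_B$. For $r>0$ define
\[
T_r=\inf\{t\ge0:\ I(s)\ge I(t)\text{ for all }s\in[t,t+r]\}.
\]

\begin{lemma}\label{lem:T}
Almost surely $0<T_1<\infty$, and $T_1$ is the unique minimizer of $I$ on $[0,T_1+1]$.
\end{lemma}

\begin{proof}
By scaling, $\PP(T_r<\infty)$ does not depend on $r$. It tends to $1$ as $r\to0$, because $B$ is positive on some interval. Hence $T_r<\infty$ almost surely. The infimum is attained by continuity, and $T_r>0$ by Lemma \ref{lem:gauss}(iii).

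If some $t<T_r$ minimized $I$ on $[0,T_r]$, then $I\ge I(t)$ on $[t,T_r+r]$, contradicting the definition of $T_r$. So $I>I(T_r)$ on $[0,T_r)$.

If $I(t)=I(T_r)$ for some $t\in(T_r,T_r+r)$, then $I$ has equal minima on two disjoint intervals with rational endpoints. By Lemma \ref{lem:gauss}(i), almost surely this happens for no $r$.

It remains to exclude $I(T_r+r)=I(T_r)$. By the previous two paragraphs, this equality makes $(T_r,T_r+r)$ a connected component of the open set $\{t:I(t)>\min_{[0,t]}I\}$. So almost surely it holds for at most countably many $r$. Its probability does not depend on $r$, by scaling, and is therefore $0$ by Fubini's theorem.
\end{proof}

Put $M(t)=B(T_1+t)$ for $0\le t\le1$. By Lemma \ref{lem:T}, we have $M(0)=0$ and $I_M>0$ on $(0,1]$.

\begin{proposition}\label{prop:free}
Conditionally on $\cP_m$, the pair $(Y^{(m)},Z^{(m)})$ converges in distribution on $[0,1]$ to $(M,U)$, where $U$ is a standard Brownian motion independent of $M$.
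\end{proposition}

\begin{proof}
Call an index $k\ge0$ \emph{good} if $Y_k=0$ and $A_j\ge A_k$ for $k\le j\le k+m$. Let $\tau_m$ be the first good index.

Suppose that $k$ is good and $i<k$. Then $i$ is good if and only if $Y_i=0$ and $A_j\ge A_i$ for $i\le j\le\min(k,i+m)$, since any remaining inequalities follow from $A_j\ge A_k\ge A_i$. Hence $\{\tau_m=k\}$ is the intersection of an event determined by the first $k$ steps with the event that the next $m$ steps satisfy $\cP_m$. It follows that, given $\tau_m<\infty$, the $m$ steps after $\tau_m$ have exactly the law of $m$ steps conditioned on $\cP_m$.

By Skorokhod's representation theorem, we may assume that the unconditioned pair $(Y^{(m)},Z^{(m)})$ converges almost surely, uniformly on compact sets, to independent Brownian motions $(B,B')$. We claim that $\tau_m/m\to T:=T_1$.

Let $0<\varepsilon<T$. The continuous function $t\mapsto\min_{[t,t+1]}I-I(t)$ is negative on $[0,T-\varepsilon]$. By \eqref{eq:area}, for large $m$ no index $k\le m(T-\varepsilon)$ is good.

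In the other direction, Lemma \ref{lem:T} and continuity give an $\varepsilon'>0$ such that $T$ is the unique minimizer of $I$ on $[0,T+1+\varepsilon']$. Let $k$ be the last minimizer of $A$ among the integers in $[0,m(T+1+\varepsilon')]$. Then $k/m\to T$, so for large $m$ both $k-1$ and $k+m$ lie in this range. Thus $Y_k=A_k-A_{k-1}\le0$ and $Y_{k+1}=A_{k+1}-A_k\ge1$. Since $Y$ changes by at most $1$ in each step, $Y_k=0$. So $k$ is good, and the claim follows.

The rescaled increments after $\tau_m$ therefore converge to $\big(B(T+t),\,B'(T+t)-B'(T)\big)$. Since $T$ depends only on $B$, the second coordinate is a Brownian motion independent of the first.
\end{proof}

\section{The conditioned walk: the pinned case}\label{sec:pinned}

We now impose the conditions at time $n$. We first show that a limit exists and that it is the same for $\cB_n$ and $\cG_n$. This lets us identify it using the simpler event $\cB_n$.

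\begin{lemma}\label{lem:exists}
There is a random function $V^*\in C[0,1]$ with the following property. For both $\cE_n=\cB_n$ and $\cE_n=\cG_n$, conditionally on $\cP_n\cap\cE_n$, the pair $(Y^{(n)},Z^{(n)})$ converges in distribution to $(V^*,U)$, where $U$ is an independent standard Brownian motion.
\end{lemma}

\begin{proof}
Define $X(t)=M(2t)/\sqrt2$ for $t\le1/2$, and continue $X$ by a Brownian bridge from $X(1/2)$ to $0$ on $[1/2,1]$. Let $U$ be an independent Brownian motion and let $m=\lfloor n/2\rfloor$. We claim that for every bounded continuous function $F$ on $C[0,1]^2$,
\begin{equation}\label{eq:weight}
\sqrt n\;\EE\big[F(Y^{(n)},Z^{(n)})\,\one_{\cP_n\cap\cE_n}\ \big|\ \cP_m\big]\longrightarrow
\kappa\sqrt{\tfrac2\pi}\;\EE\Big[F(X,U)\,e^{-X(1/2)^2}\,\one\big\{\min_{[1/2,1]}I_X\ge0\big\}\Big].
\end{equation}

By Proposition \ref{prop:free} and Skorokhod's theorem, we may assume that the rescaled paths of the first $m$ steps converge almost surely to the restriction of $(X,U)$ to $[0,1/2]$. Fix an outcome of these steps, and write $a=I_X(1/2)$, which is positive. Now apply Lemma \ref{lem:pin} to the remaining steps.

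By Lemma \ref{lem:gauss}(ii), rescaled to the interval $[1/2,1]$, the minimum of $a+\int_{1/2}^tX$ over this interval is almost surely nonzero. Hence the indicator of $\cP_n$ passes to the limit by \eqref{eq:area}. This proves the version of \eqref{eq:weight} in which we condition on the first $m$ steps. The uniform bound in Lemma \ref{lem:pin} lets us average over those steps by dominated convergence.

For $F=1$ the right side of \eqref{eq:weight} is positive, because $a>0$ and a bridge stays close to any given continuous path with the same endpoints with positive probability. Divide \eqref{eq:weight} by its instance $F=1$. The factor $\kappa$ cancels, and we obtain the desired convergence. The weight on the right depends only on $X$, so $U$ remains an independent Brownian motion.
\end{proof}

To identify $V^*$ we split a path at a minimum, as Denisov \cite{Denisov} did for the ordinary meander. Here the minimum is that of the integral of the path.

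\begin{proposition}\label{prop:V}
The process $V^*$ has the same law as the process $V$ of \eqref{eq:V}. Moreover, $V$ is independent of $\min I_b$.
\end{proposition}

\begin{proof}
Condition on $\cB_n$ only, so that $Y^{(n)}\to b$ by Lemma \ref{lem:pin}. Among the minimizers of $A$ on $\{0,\dots,n\}$, let $k_n$ be the first one at which $Y$ vanishes. Such an index exists. Indeed, $Y$ vanishes at the last minimizer, by the argument in Proposition \ref{prop:free} if that minimizer is interior, and trivially if it is $0$ or $n$.

The event $\cB_n\cap\{k_n=k\}$ is the intersection of an event determined by the first $k$ steps with the event that the last $n-k$ steps satisfy $\cP_{n-k}\cap\cB_{n-k}$. Let $V_n$ be the path of $Y$ after $k_n$, rescaled according to its own length $n-k_n$. Let $\mu_n=\sqrt2\,n^{-3/2}A_{k_n}$. For bounded continuous $F$ and $H$ we get
\begin{equation}\label{eq:split}
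\EE\big[H(\mu_n)F(V_n)\mid\cB_n\big]=\EE\big[H(\mu_n)\,\Phi(n-k_n)\mid\cB_n\big],\qquad
\Phi(r):=\EE\big[F(Y^{(r)})\mid\cP_r\cap\cB_r\big],
\end{equation}
where a path of length $0$ is read as the zero function.

Since $\theta$ is unique and $\theta<1$, the triple $(k_n/n,\mu_n,V_n)$ converges in distribution to $(\theta,\min I_b,V)$. In particular $n-k_n\to\infty$ in probability. Also $\Phi(r)\to\EE F(V^*)$ by Lemma \ref{lem:exists}. Letting $n\to\infty$ in \eqref{eq:split} gives
\[
\EE\big[H(\min I_b)F(V)\big]=\EE\big[H(\min I_b)\big]\;\EE\big[F(V^*)\big],
\]
which proves both statements.
\end{proof}

\section{The scaling limit of graphic sequences}\label{sec:limit}

It remains to translate from walks back to degrees.

\begin{restated}{thm:main}
For a uniformly random graphic sequence of length $n$, the function $D_n$ converges in distribution to $D$.
\end{restated}

\begin{proof}
By Lemmas \ref{lem:code} and \ref{lem:exists} and Proposition \ref{prop:V}, the rescaled walks $(Y^{(n)},Z^{(n)})$ of the sequence converge in distribution to $(V,U)$. We may assume that they converge almost surely. Then $Y$ and $Z$ are $O(\sqrt n)$ on $[0,n]$, and Lemma \ref{lem:code} gives
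\[
\ell=\tfrac n2+O(\sqrt n),\qquad x_i=2i+O(\sqrt n),\qquad z_j=2(n-j)+O(\sqrt n),
\]
uniformly in $i\le\ell<j$.

Extend $U$ and $V$ to be constant after time $1$. Substituting into \eqref{eq:top} and \eqref{eq:bottom} and using uniform continuity, we obtain, uniformly in $i\le \ell<j$,
\[
D_n\Big(\frac in\Big)=\frac{(U-V)(2i/n)}{\sqrt2}+o(1),\qquad
D_n\Big(\frac jn\Big)=\frac{(U+V)(2-2j/n)}{\sqrt2}+o(1).
\]
These agree with \eqref{eq:D} when $i\le n/2\le j$. For indices between $\ell$ and $n/2$, both expressions equal $U(1)/\sqrt2+o(1)=D(1/2)+o(1)$, because $V(1)=0$. Hence $D_n\to D$ uniformly.
\end{proof}

\begin{restated}{thm:cond}
As $\varepsilon\downarrow0$, the law of $\sqrt2\,\beta$ conditioned on $\min_{[0,1/2]}\Lambda_\beta\ge-\varepsilon$ converges weakly to the law of $D$.
\end{restated}

\begin{proof}
For $0\le t\le1/2$ put $U(2t)=\beta(1-t)+\beta(t)$ and $b(2t)=\beta(1-t)-\beta(t)$. Computing covariances shows that $U$ is a standard Brownian motion and $b$ is an independent standard bridge. Replacing $V$ by $b$ in \eqref{eq:D} gives $\sqrt2\,\beta$, and $\Lambda_\beta(t)=I_b(2t)/2$. So it suffices to show that $b$, conditioned on $E_\varepsilon=\{\min I_b\ge-\varepsilon\}$, converges to $V$.

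We first show that
\begin{equation}\label{eq:lower}
\PP(E_\varepsilon)\ge c\,\varepsilon^{1/3}
\end{equation}
for small $\varepsilon$. Define $s$ by $2s^{3/2}=\varepsilon$, and consider the following conditions:
\begin{enumerate}
\item[(a)] $|b|\le2\sqrt s$ on $[0,s]$, and $b(s)\ge\sqrt s$;
\item[(b)] $b>0$ on $[s,1/4]$, and $1\le b(1/4)\le2$;
\item[(c)] $1/2\le b\le3$ on $[1/4,1/2]$;
\item[(d)] $b\ge-1/4$ on $[1/2,1]$.
\end{enumerate}
Together they imply $E_\varepsilon$. A Brownian motion satisfies (a)--(c) with probability at least $c\sqrt s$, by scaling, the Markov property, and the reflection principle. On that event the density of the bridge on $[0,1/2]$ with respect to Brownian motion is bounded below. The conditional probability of (d) is bounded below as well. This proves \eqref{eq:lower}.

Now let $\delta=\varepsilon^{1/4}$ and fix $\rho>0$. Lemma \ref{lem:gauss}(ii) and the Gaussian tail bound give
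\[
\PP(E_\varepsilon,\ \theta\ge\delta)\le\PP\big(\min_{[\delta,1]}I_b\in[-\varepsilon,0]\big)\le C\varepsilon^{1/2},\qquad
\PP\big(\max_{[0,\delta]}|b|>\rho\big)\le Ce^{-c\rho^2/\delta}.
\]
Both bounds are $o(\varepsilon^{1/3})$. Thus, conditionally on $E_\varepsilon$, both $\theta$ and $\max_{[0,\theta]}|b|$ tend to $0$ in probability. By Proposition \ref{prop:V}, the conditioning does not change the law of $V$. It now follows from \eqref{eq:V} that $\max|b-V|\to0$ in conditional probability.
\end{proof}

\section{The number of realizations}\label{sec:count}

We prove the following deterministic form of Theorem \ref{thm:count}.

\begin{proposition}\label{prop:count}
For each $n$ let $d$ be a graphic sequence of length $n$. Suppose that $D_n$ converges uniformly to a function $f$ with $f(1)=0$ and $\Lambda_f(1/2)>0$. Then
\[
\frac{\log N(d)}{n^{7/4}}\longrightarrow\pi\sqrt{\frac23}\int_0^{1/2}\sqrt{\Lambda_f(t)}\,dt .
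\]
\end{proposition}

Write $\Lambda=\Lambda_f$. The hypothesis says that
\begin{equation}\label{eq:profile}
d_j=n-j+\sqrt n\,f(j/n)+o(\sqrt n)
\end{equation}
uniformly in $j$. In particular $\ell=n/2+O(\sqrt n)$. We also have
\[
d_i'=n-i+\sqrt n\,f(1-i/n)+o(\sqrt n)
\]
uniformly in $i\le\ell$. Indeed, if $d_i'=j<n$, this follows from $d_j\ge i>d_{j+1}$ and \eqref{eq:profile}. If $d_i'=n$, it follows from $i\le d_n=o(\sqrt n)$ and $f(1)=0$. Therefore
\begin{equation}\label{eq:L}
L_k=n^{3/2}\Lambda(k/n)+o(n^{3/2}),\qquad|L_k-L_{k-1}|\le C\sqrt n,
\end{equation}
uniformly in $1\le k\le\ell$. By Theorem \ref{thm:EG}, it follows that $\Lambda\ge0$ on $[0,1/2]$.

\subsection{The upper bound}

We use the standard generating function estimate, which also underlies the maximum entropy method of \cite{BH}: for every $u\in\R^n$,
\[
N(d)\,e^{\langle u,d\rangle}\le\prod_{i<j}\big(1+e^{u_i+u_j}\big).
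\]
Let $g(x)=\log(1+e^{-|x|})$, and note that $\int_\R g=\pi^2/6$. Taking logarithms gives
\begin{equation}\label{eq:gf}
\log N(d)\le\Big(\sum_{i<j}(u_i+u_j)_+-\langle u,d\rangle\Big)+\sum_{i<j}g(u_i+u_j).
\end{equation}

\begin{lemma}\label{lem:upper}
Under the hypotheses of Proposition \ref{prop:count},
\[
\limsup_{n\to\infty}n^{-7/4}\log N(d)\le\pi\sqrt{2/3}\int_0^{1/2}\sqrt\Lambda.
\]
\end{lemma}

\begin{proof}
Let $h=\lfloor n/2\rfloor$. For $1\le k\le h$ let $u^{(k)}=(1,\dots,1,0,\dots,0,-1,\dots,-1)$, with $k$ entries equal to $1$ and $k$ entries equal to $-1$. Fix a positive continuous function $\varphi$ on $[0,1/2]$, and take
\[
u=\sum_{k=1}^h\alpha_ku^{(k)},\qquad\alpha_k=n^{-3/4}\varphi(k/n).
\]

We have $\sum_{i<j}(u_i^{(k)}+u_j^{(k)})_+=k(n-k-1)$, and \eqref{eq:profile} gives
\[
k(n-k-1)-\langle u^{(k)},d\rangle=\sum_{i\le k}(n-2i-d_i+d_{n+1-i})=n^{3/2}\Lambda(k/n)+o(n^{3/2}).
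\]
Since $x\mapsto x_+$ is subadditive, the first term of \eqref{eq:gf} is at most $n^{7/4}\big(\int_0^{1/2}\varphi\Lambda+o(1)\big)$.

For the second term, note that for $i\le h$,
\[
u_i=-u_{n+1-i}=\alpha_i+\dots+\alpha_h\ge c\,n^{-3/4}(h+1-i).
\]
As $g(x)\le e^{-|x|}$, the pairs within the first $h$ vertices or within the last $h$ vertices contribute $O(n^{3/2})$. If $n$ is odd, the pairs containing the middle vertex contribute $O(n)$. What remains is $\sum_{i,j\le h}g(u_i-u_j)$.

In this sum $|u_i-u_j|\ge c\,n^{-3/4}|i-j|$, so the terms with $|i-j|>n^{7/8}$ contribute $o(1)$. For the other terms, $|u_i-u_j|=(1+o(1))\alpha_i|i-j|$ uniformly. Comparing with an integral, their sum over $j$ is at most $(1+o(1))\pi^2/(6\alpha_i)$. We conclude that
\[
\limsup_{n\to\infty}\frac{\log N(d)}{n^{7/4}}\le\int_0^{1/2}\Big(\varphi\Lambda+\frac{\pi^2}{6\varphi}\Big).
\]
Take $\varphi=\pi/\sqrt{6(\Lambda+\varepsilon)}$ and let $\varepsilon\to0$.
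\end{proof}

\subsection{The lower bound}

Constructing graphs with degrees exactly $d$ is awkward. The following well-known monotonicity property lets us construct graphs whose degrees dominate $d$ instead.

\begin{lemma}\label{lem:schur}
Let $e$ be a vector of $n$ nonnegative integers with $e_1+\dots+e_k\ge d_1+\dots+d_k$ for all $k$, and with equality for $k=n$. Then $N(e)\le N(d)$.
\end{lemma}

\begin{proof}
The function $N$ is symmetric, and the decreasing rearrangement of $e$ dominates $d$. So, up to order, $d$ is obtained from $e$ by repeatedly moving one unit from an entry $e_i$ to an entry $e_j\le e_i-2$. It suffices to treat one such move.

Fix the edges that avoid $i$ and $j$, whether $ij$ is an edge, the common neighbors of $i$ and $j$, and the set of $s$ other vertices adjacent to exactly one of $i$ and $j$. If these data come from a realization of $e$, then they come from exactly $\binom sa$ realizations, where $2a-s=e_i-e_j\ge2$. After the move, they come from $\binom s{a-1}\ge\binom sa$ realizations.
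\end{proof}

We need two classical facts about the partitions of a large integer $E$. There are $\exp\big((1+o(1))\pi\sqrt{2E/3}\big)$ of them \cite{HR}. Also, all but a vanishing fraction have $O(\sqrt E\log E)$ rows and columns \cite{EL}.

\begin{lemma}\label{lem:lowerbound}
Under the hypotheses of Proposition \ref{prop:count},
\[
\liminf_{n\to\infty}n^{-7/4}\log N(d)\ge\pi\sqrt{2/3}\int_0^{1/2}\sqrt\Lambda.
\]
\end{lemma}

\begin{proof}
Fix disjoint closed intervals $J_1,\dots,J_q\subset(0,1/2)$ and constants $0<\gamma_s<\min_{J_s}\Lambda$. Put $E_s=\lfloor\gamma_sn^{3/2}\rfloor$ and $w=\lceil n^{4/5}\rceil$. Let $\Omega_s$ be the set of partitions of $E_s$ with at most $w$ rows and at most $w$ columns. By the two facts above,
\begin{equation}\label{eq:HR}
\log|\Omega_s|=(1+o(1))\,\pi\sqrt{2\gamma_s/3}\;n^{3/4}.
\end{equation}
Take $n$ large. We proceed in three steps.

\medskip\noindent\emph{(i) A family of graphs.}
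The number $L_\ell$ is even, and it is $O(n^{3/2})=o(w^2)$. Choose a graph $F$ with $L_\ell/2$ edges on the vertices $\ell-w+1,\dots,\ell$, labeled so that its degrees weakly increase. Join all pairs of vertices in $[\ell]$ except the edges of $F$. Put no edges among the vertices $j>\ell$.

For each $j>\ell$, choose a partition $\nu^j\in\Omega_s$ if $d_j/n\in J_s$, and let $\nu^j$ be empty if $d_j/n$ lies in no $J_s$. Join $j$ to the $d_j$ distinct vertices
\[
d_j+1-a+\nu^j_a,\qquad 1\le a\le d_j .
\]
These lie in $[\ell]$, since $d_j\le\ell$ always, and $w\le d_j\le\ell-2w$ whenever $\nu^j$ is nonempty. Different choices of the partitions give different graphs.

Let $h_\nu(x)$ be the number of cells of $\nu$ whose column index minus row index equals $x$. The $a^{\text{th}}$ neighbor of $j$ is obtained by moving the vertex $d_j+1-a$ up by one for each cell in row $a$ of $\nu^j$. The move for the cell in column $a'$ goes from $k$ to $k+1$ exactly when $a'-a=k-d_j$. So $j$ has $\min(k,d_j)-h_{\nu^j}(k-d_j)$ neighbors in $[k]$.

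For $k\le\ell$ we have $\sum_{j>\ell}\min(k,d_j)=\sum_{i\le k}(d_i'-\ell)$. Hence the degree vector $e$ of our graph satisfies $e_j=d_j$ for $j>\ell$, and
\begin{equation}\label{eq:surplus}
\sum_{i\le k}(e_i-d_i)=L_k-\Delta_k-\sum_{i\le k}\deg_F(i),\qquad\Delta_k:=\sum_{j>\ell}h_{\nu^j}(k-d_j),
\end{equation}
for $k\le\ell$.

\medskip\noindent\emph{(ii) For most of these graphs, $e$ dominates $d$.}
If $\ell-w<k\le\ell$, then $\Delta_k=0$. Since the degrees of $F$ weakly increase,
\[
\sum_{i\le k}\deg_F(i)\le L_\ell-(\ell-k)\frac{L_\ell}{w}\le L_k .
\]
The second inequality uses \eqref{eq:L} and $L_\ell/w\ge c\,n^{7/10}$, which holds because $\Lambda(1/2)>0$. So \eqref{eq:surplus} is nonnegative in this range, and it is zero for $k=\ell$.

If $k\le\ell-w$, we need $\Delta_k\le L_k$. We have $\Delta_k=0\le L_k$ unless $k$ is within distance $w$ of some $nJ_s$. In that case $s$ is unique, and only the partitions from $\Omega_s$ contribute to $\Delta_k$. Choose all the partitions independently and uniformly.

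For $\nu\in\Omega_s$, the function $h_\nu$ weakly increases for $x\le0$ and weakly decreases for $x\ge0$. It has sum $E_s$ and maximum at most $\sqrt{E_s}$. The average $\bar h$ over $\Omega_s$ has the same properties. By \eqref{eq:profile}, any interval $Q$ of integers contains $d_j$ for at most $|Q|+C\sqrt n$ indices $j$. Applying this to the superlevel sets of $\bar h$, which are intervals, gives
\[
\EE\Delta_k\le\sum_j\bar h(k-d_j)\le E_s+C\sqrt n\sqrt{E_s}=E_s+O(n^{5/4}).
\]
Furthermore, $\Delta_k$ is a sum of at most $n$ independent variables with values in $[0,\sqrt{E_s}]$. By Hoeffding's inequality,
\[
\PP\big(\Delta_k>\EE\Delta_k+n^{4/3}\big)\le\exp(-c\,n^{1/6}).
\]
On the other hand, $L_k\ge E_s+c\,n^{3/2}$ by \eqref{eq:L} and the choice of $\gamma_s$. A union bound over $k$ shows that at least half of our graphs satisfy $\Delta_k\le L_k$ for all $k$.

\medskip\noindent\emph{(iii) Counting.}
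These graphs have at most $n^n$ different degree vectors $e$, and each of those vectors has $N(e)\le N(d)$ by Lemma \ref{lem:schur}. The number of $j>\ell$ with $d_j/n\in J_s$ is $n|J_s|+O(\sqrt n)$. Therefore
\[
N(d)\ge\frac1{2n^n}\prod_{s=1}^q|\Omega_s|^{\,n|J_s|-C\sqrt n}.
\]
By \eqref{eq:HR},
\[
\liminf_{n\to\infty}\frac{\log N(d)}{n^{7/4}}\ge\pi\sqrt{\frac23}\,\sum_{s=1}^q|J_s|\sqrt{\gamma_s}.
\]
Since $\Lambda$ is continuous and nonnegative on $[0,1/2]$, the last sum can be made arbitrarily close to $\int_0^{1/2}\sqrt\Lambda$.
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lowerbound} together prove Proposition \ref{prop:count}.

\subsection{Random graphic sequences}

\begin{restated}{thm:count}
For a uniformly random graphic sequence $d$ of length $n$, the variable $n^{-7/4}\log N(d)$ converges in distribution to $\pi\sqrt{2/3}\int_0^{1/2}\sqrt{\Lambda_D}$, which is almost surely positive and finite.
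\end{restated}

\begin{proof}
By Theorem \ref{thm:main} and Skorokhod's theorem, we may assume that $D_n\to D$ uniformly, almost surely. From \eqref{eq:D} we have $D(1)=0$ and $\Lambda_D(t)=I_V(2t)/\sqrt2$, which is continuous and positive for $0<t\le1/2$. So Proposition \ref{prop:count} applies to almost every outcome.
\end{proof}

\end{document}
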